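\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\HHH}{\mathrm H}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}

\title{Explicit local multiplicative convolution with arbitrary wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the local multiplicative convolutions $LC_{(\infty,\infty)}^\infty$ and $LC_{(0,\infty)}^\infty$ of any two totally wild quasi-unipotent $\ell$-adic representations, in every positive characteristic. For the representations considered by Rojas-Le\'on, this removes the conditions $p\neq2$ and $p\nmid bd\pm ae$ from his formulas.
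\end{abstract}

\section{Introduction}

Laumon's stationary phase principle \cite{La} describes the singularities of the Fourier transform of an $\ell$-adic sheaf by means of functors between representations of inertia groups. Fu \cite{Fu} and Abbes and Saito \cite{AS} evaluated these functors in odd characteristic on representations induced from a character, under conditions that make the critical points of the phase nondegenerate. For convolution on $\Gm$, the corresponding local functors are due to Katz \cite{K88} and Rojas-Le\'on \cite{R13}. In \cite{R18} Rojas-Le\'on evaluated the two basic ones on pairs of tamely induced Artin--Schreier characters. He assumes that $p$ is odd and does not divide an integer $bd\pm ae$, which is essentially the dimension of the answer.

In these results the answer is again induced from characters, up to a unipotent factor. As Abbes and Saito point out, this cannot hold in general. The best understood degenerate example is the Kloosterman sheaf of rank divisible by $p$, where a Heisenberg group appears \cite{IT,KT,Ga}; see also \cite{Ts}. In this article we first give the formulas of \cite{R18} with no condition on $p$. We then drop the restriction on the shape of the two factors as well.

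Throughout, $p$ is any prime, $k=\overline{\mathbb F}_p$ and $\ell\neq p$. Let $K=k((t^{-1}))$, let $\bar K$ be an algebraic closure and $C$ its completion. The sign $\equiv$ means congruence modulo the maximal ideal of the valuation ring of $C$. Let $I=\mathrm{Aut}(\bar K/K)$, with wild inertia group $P$. Representations and sheaves have coefficients in $\Ql$. We write $\LL_\chi$ for Kummer sheaves, $\UU_n$ for the unipotent Jordan block of size $n$, and $\KK_{\chi,n}=\LL_\chi\otimes\UU_n$. We fix a nontrivial character $\psi$ of $\mathbb F_p$ and normalize $\LL_\psi(F)$ to be $\gamma\mapsto\psi(\gamma U-U)$, where $U^p-U=F$. The $a$-th power map of $\Gm$ is $[a]$ and the inversion is $\iota$.

For totally wild representations $V,W$ of $I$ we put
$$
LC_{1}(V,W)=LC_{(\infty,\infty)}^\infty(V,W),\qquad LC_{-1}(V,W)=LC_{(0,\infty)}^\infty(\iota^*V,W),
$$
and $\ve$ denotes either sign. We use the following facts from \cite[Chapters 5, 6]{K88} and \cite[Theorem 4.1, Propositions 4.4, 4.6]{R13}.
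\begin{itemize}
\item[(LC1)] Let $\FF,\GGG$ be smooth on $\Gm$, with $\GGG$ tame at $0$ and totally wild at $\infty$. The wild part of $\HHH^1_c(\mathbb G_{m,\bar K},\FF(\tau)\otimes\GGG(t/\tau))$ is $LC_{(\infty,\infty)}^\infty(\FF^w_\infty,\GGG_\infty)\oplus LC_{(0,\infty)}^\infty(\FF^w_0,\GGG_\infty)$, where $w$ denotes the wild part. There is no tame part if $\FF$ is also tame at $0$ and totally wild at $\infty$.
\item[(LC2)] Let $V,W$ have single slopes $\mu,\mu'$. If $\mu+\ve\mu'\leq0$ then $LC_\ve(V,W)=0$. Otherwise it has dimension $(\mu+\ve\mu')\dim V\dim W$ and the single slope $\mu\mu'/(\mu+\ve\mu')$.
\end{itemize}

The quadratic character in the formulas of \cite{R18} has to be replaced by a class function. For $r\in|C^\times|$ and $q\geq1$, choose $\varpi\in\bar K$ with $|\varpi|=r$, and for $\gamma\in I$ set
$$
\Theta_{r,q}(\gamma)=\begin{cases}1/q&\text{if }\gamma\varpi/\varpi\equiv1,\\-1&\text{otherwise.}\end{cases}
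$$
This is independent of $\varpi$. We identify representations of finite image with their characters.

Let $\FF=[a]_*(\LL_\psi(f)\otimes\KK_{\chi,n})$ and $\GGG=[b]_*(\LL_\psi(g)\otimes\KK_{\xi,m})$, where $f,g$ are polynomials over $k$ of degrees $d,e$ and leading coefficients $f_d,g_e$. We keep the normalizations of \cite{R18}: the integers $a,b,d,e$ are prime to $p$, $\gcd(a,b)=1$, and $d=cd'$, $e=ce'$ with $c=\gcd(d,e)$. By (LC2) we may assume that
$$
R:=bd+\ve ae=p^\nu R_0\qquad(p\nmid R_0)
$$
is positive. If $p=2$ then $\nu\geq1$. Choose $s\in\bar K$ with $s^{R/c}=t$, and let $I'\subset I$ be its stabilizer, so that $[R/c]_*=\Ind_{I'}^I$. Define Laurent polynomials in $z$ by
$$
\Phi(z)=f(s^{e'}z^{\ve b})+g(s^{d'}z^{-a}),\qquad\Phi(z(1+h))=\sum_{j\geq0}\Phi_j(z)h^j,
$$
$$
M(z)=\Phi_1(z)^{p^\nu}+\Phi_p(z)^{p^{\nu-1}}+\dots+\Phi_{p^\nu}(z).
$$
The equation $\ve bdf_dz^{\ve R}=aeg_e$ has $R_0$ distinct solutions $\alpha_i=\alpha_0\zeta^i$ in $k$, where $\zeta$ has order $R_0$. For each $i$ choose any root $z_i\equiv\alpha_i$ of $M$; we will see that there is one. For $0\leq j\leq\nu$, omitting $j=0$ if $p=2$, put
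$$
\kappa_{ij}=\sum_{l\geq0,\ p^l(1+p^j)\leq1+p^\nu}\Phi_{p^l(1+p^j)}(z_i)^{1/p^l},\qquad r_i=\min_j|\kappa_{ij}|^{-1/(1+p^j)}.
$$
Let $q_i=p^j$ for the largest $j$ at which the minimum is attained, and let
$$
I_i=\{\gamma\in I':|\gamma z_i-z_i|<r_i\}.
$$
The sheaf $\LL_\psi(\Phi)$ will turn out to be constant on $|z-z_i|<r_i$, so $I_i$ acts on its sections by a character $\Lambda_i$. Concretely, a power series solution $U(h)$ of $U^p-U=\Phi(z_i(1+h))$ converges for $|h|<r_i$, and
$$
\Lambda_i(\gamma)=\psi\bigl(\gamma U(0)-U(\gamma z_i/z_i-1)\bigr).
$$

\begin{thm}\label{t1}
For every $p$ and every $R>0$, the function $\Omega_i=\Ind_{I_i}^{I'}(\Lambda_i\cdot\Theta_{r_i,q_i})$ is the character of a representation of dimension $p^\nu$ which is irreducible on $P$. We have $[I':I_i]=p^\nu q_i$ and
$$
LC_\ve(\FF,\GGG)\cong[bd'+\ve ae']_*\left(\bigoplus_{i=0}^{c-1}\Omega_i\otimes\LL_{\chi^{e'}\xi^{d'}}\otimes\UU_n\otimes\UU_m\right).
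$$
\end{thm}

If $\nu=0$ then $M=z\Phi'$, $I_i=I'$, $\Lambda_i=\LL_\psi(\Phi(z_i))$, and $\Theta_{r_i,1}$ is the $de$-th power of the quadratic character of $I'$. This recovers Theorems 1 and 2 of \cite{R18}. If $\nu>0$ then $P$ acts through a nonabelian group, so no formula of the shape given there can hold.

Now let $V,W$ be representations of the groups $G_1,G_2$ of finite Galois extensions $L_1,L_2$ of $K$. Every quasi-unipotent representation, and so every local monodromy of a sheaf defined over a finite field, is a direct sum of representations of the form $V\otimes\UU_n$. By \cite[1.4]{K86}, $L_i/K$ extends to a $G_i$-cover of $\Gm$ which is an \'etale $p$-group cover of an affine line followed by a Kummer cover. In this way $V$ and $W$ become sheaves on $\Gm$. Consider
$$
\HH=V(\tau)\otimes W(t\tau^{-\ve})
$$
on the analytic torus over $C$ with coordinate $\tau$.

All our discs have radius in $|C^\times|$. A closed disc $D\subset\Gm$ has a reduction $\bar D\cong\AAA^1_k$, whose points are the open \emph{residue discs} of $D$. Finite \'etale covers of $\bar D$ lift uniquely to $D$, and the covers and sheaves obtained in this way are said to have \emph{good reduction}. Let $\bar\HH_D$ be the reduction of the largest subsheaf of $\HH|_D$ that has good reduction. Call a rank one sheaf $\QQ$ on $\AAA^1_k$ \emph{linear} if $\QQ\cong\LL_\psi(\kappa w)$ for some $\kappa\in k$. Call it \emph{quadratic} if $\QQ(w+\delta)\otimes\QQ(w)^{-1}$ is linear for all $\delta\in k$. The disc $D$ is \emph{critical} if $\bar\HH_D$ is not a direct sum of linear sheaves.

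\begin{thm}\label{t2}
Let $V,W$ be totally wild of finite image.
\begin{enumerate}
\item There are finitely many critical discs. For each of them, $\bar\HH_D$ becomes a direct sum of quadratic sheaves after pull-back by a separable additive polynomial.
\item With $I$ acting on the sum by transport of structure,
$$
LC_\ve(V\otimes\UU_n,W\otimes\UU_m)\cong\left(\bigoplus_{D\text{ critical}}\HHH^1_c(\bar D,\bar\HH_D)\right)\otimes\UU_n\otimes\UU_m.
$$
\end{enumerate}
\end{thm}

To turn this into a formula like that of Theorem \ref{t1} we need Witt vectors. Let $\mathcal R$ be a perfect ring of characteristic $p$. Modulo constants and the image of $\mathrm{Frob}-1$, a Witt vector over $\mathcal R[h]$ has a unique \emph{reduced form} $(A_0,\dots,A_l)$ in which all exponents of $h$ are prime to $p$. The \emph{weight} of a monomial $h^j$ of $A_i$ is $jp^{l-i}$. Over a field, the largest weight is the Swan conductor at infinity. The \emph{linear coefficient} is the coefficient of $h$ in $A_l$.

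Write $L_1=k((x^{-1}))$ and $L_2=k((y^{-1}))$, and let $u(x),v(y)$ be the two expansions of $t$. The group $G_1\times G_2\times I$ acts on the curve
$$
Y^\circ:\quad u(x)^\ve v(y)=t,\qquad|x|,|y|>1,
$$
where $\sigma\in G_1$ moves points by the series $\sigma^{-1}(x)$, and likewise for $G_2$. For a subgroup $H\subset G_2$ put $y_H=\prod_{\sigma\in H}\sigma(y)$. For each character $\omega$ of a $p$-subgroup $H$, fix a Witt vector $\mathbf F_\omega(y)$ over $L_2^H$ that defines it. Fix also an integer $N$.

At a point $(x_0,y_0)\in Y^\circ(C)$, put $x=x_0(1+h)$ and solve for $y=y(h)$ as a power series. Truncate the components of $\mathbf F_\omega(y(h))-\mathbf F_\omega(y_0)$ after degree $N$, and let $\mathbf A$ be the reduced form of the result. Let $r$ be the largest radius such that the components of $\mathbf A$ are bounded by $1$ on $|h|\leq r$. We call $(x_0,y_0,H,\omega)$ \emph{stationary} if
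\begin{itemize}
\item[(a)] the linear coefficient of $\mathbf A$ is zero, and $r<1$;
\item[(b)] $H$ is the smallest subgroup for which $y_H(y(h))$ converges on $|h|\leq r$;
\item[(c)] the Witt difference between $\mathbf F_\omega(y(h))-\mathbf F_\omega(y_0)$ and its truncation has components of norm $<1$ on $|h|\leq r$.
\end{itemize}
The equation in (a) is the analogue of $M(z)=0$.

For a stationary quadruple, let $q+1$ be the largest weight of a term of $\mathbf A$ of norm $1$ on $|h|\leq r$. Let $Z$ be the connected component of $(x_0,y_0)$ in $Y^\circ\cap\{|x/x_0-1|<r\}$. Let $\Gamma\subset G_1\times G_2\times I$ be the stabilizer of the pair $(Z,\omega)$, where $G_2$ acts on $\omega$ by conjugation. Put $J=\Gamma\cap(G_1\times G_2)$, and regard $\Gamma/J$ as a subgroup of $I$. It acts on $(V\otimes W_\omega)^J$ through the projection $\Gamma\to G_1\times G_2$, where $W_\omega$ is the $\omega$-eigenspace of $H$ in $W$.

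\begin{thm}\label{t3}
Let $V,W$ be totally wild of finite image. If first $L_1$ and then $N$ are taken large enough, then
$$
LC_\ve(V,W)=\sum_{(Z,\omega)}\Ind_{\Gamma/J}^I\left((V\otimes W_\omega)^J\cdot\Theta_{r,q}\right).
$$
The sum runs over the pairs attached to stationary quadruples, up to conjugacy under $G_1\times G_2\times I$, and has finitely many nonzero terms. For any $L_1$ and $N$, the equality holds as soon as both sides have the same value at $1\in I$.
\end{thm}

We give equations for the required enlargement of $L_1$, but no a priori bound for its degree or for $N$. The last assertion, together with (LC2), tells when they are large enough. As in \cite{R18}, our results are geometric: we do not compute Frobenius.

The idea of locating discs by the vanishing of a linear coefficient, after removing $p$-th powers from a Taylor expansion, comes from the monodromy polynomial of Lehr and Matignon \cite{LM} in mixed characteristic. Lemma \ref{l2} is in the spirit of Raynaud's theorem on $p$-group covers \cite{Ra}. The quadratic sheaves of order $p$ are those studied by van der Geer and van der Vlugt \cite{GV}. For the Fourier transform in the nondegenerate case, the critical discs correspond to the blow-ups of \cite{AS}.

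Sections 2 and 3 contain the proof of Theorem \ref{t2}. Theorems \ref{t1} and \ref{t3} are deduced from it in Section 4, and Section 5 treats the local Fourier transform and two examples.

\section{The local convolution $LC_{(\infty,\infty)}^\infty$}

Here we prove Theorem \ref{t2}(2) for $\ve=1$, and Theorem \ref{t2}(1) for both signs. We work with Berkovich spaces over $C$ and use three standard facts.

\begin{itemize}
\item[(P)] (Purity.) A finite \'etale Galois cover of a closed disc with trivial inertia above the Gauss point has good reduction.
\item[(A)] An \emph{additive cover} is a cover $\AAA^1_k\to\AAA^1_k$ given by a separable additive polynomial, or its lift to a closed disc. These are the connected \'etale $p$-group covers of $\AAA^1_k$ of genus zero, and they correspond to the finite groups of linear sheaves. A rank one sheaf is linear if and only if its pull-back to a given additive cover is linear. Hence the same holds with ``quadratic'' in place of ``linear''.
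\item[(W)] Let $F$ be a Laurent polynomial in $w$ with all exponents prime to $p$, and suppose $|F|>1$ at the maximal point of a circle $|w|=\rho$. Then $U^p-U=F$ is wildly ramified at that point. Indeed, otherwise $F=U^p-U+F_0$ in the completed residue field, with $|F_0|\leq1$ and $|U|<|F|$. This is impossible, since $w\,d/dw$ does not increase norms and preserves the norm of $F$.
\end{itemize}

Let $\Sigma$ be the open segment from $0$ to $\infty$ in the analytic torus. Its complement is the disjoint union of the open discs $B=\{|\tau/\tau_0-1|<1\}$.

\begin{proposition}\label{p1}
Let $V,W$ have finite image and let $\ve=\pm1$. There are finitely many critical discs, and on each of them $|\tau|>1$ and $|t\tau^{-\ve}|>1$. There are isomorphisms
$$
\HHH^1_c(B,\HH)\cong\bigoplus_{D\subset B\text{ critical}}\HHH^1_c(\bar D,\bar\HH_D),
$$
compatible with the action of $I$ as $B$ varies.
\end{proposition}

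Let $Y_1,Y_2$ be the pull-backs of the covers attached to $L_1,L_2$ by $\tau$ and by $t\tau^{-\ve}$. Let $Y$ be their fibre product, a cover of $\Gm$ with group $G=G_1\times G_2$.

\begin{lemma}\label{l1}
Let $D\subset\Gm$ be a closed disc and $D_i$ a component of $Y_i|_D$. Then $D_i$ is a closed disc and its stabilizer $G_i(D)$ is a $p$-group. Let $G_i^+$ be the inertia group at its Gauss point. Then $D_i^+:=D_i/G_i^+$ is an additive cover of $D$.
\end{lemma}

\begin{proof}
Take $i=1$; the other case is the same. If $|\tau|\leq1$ on $D$, the cover splits over $D$. Otherwise it is given by $\tau=u(x)$ on $|x|>1$. Let $u(x_0)\in D$. The function $(u(x)-u(x_0))/\prod_{\sigma\in G_1}(x-\sigma x_0)$ has no zeros or poles on the open disc $1<|x|\leq\infty$, and its value at $\infty$ is in $k^\times$. So it has absolute value $1$. Hence $u^{-1}(D)$ is a sublevel set of a polynomial, and is a finite union of closed discs, none containing $0$.

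An element $\sigma$ stabilizing one of these discs satisfies $\sigma x/x\equiv1$, so it is wild. The $p$-group $G_1(D)$ acts on $\bar D_1$ by affine maps, hence by translations, and the kernel is $G_1^+$. The quotient $D_1/G_1^+$ is a disc on whose reduction $G_1(D)/G_1^+$ acts faithfully by translations. This gives the last assertion.
\end{proof}

\begin{lemma}\label{l2}
A component $Y_D$ of $Y|_D$ has exactly one point $\eta$ above the Gauss point of $D$. If $J$ is the inertia group of $\eta$, then $Y_D/J\to D$ has good reduction, and $J$ is the stabilizer of each component of $Y_D$ above a residue disc of $D$.
\end{lemma}

\begin{proof}
Say $Y_D\subset D_1\times_DD_2$. Choose $\eta\in Y_D$ above the Gauss point, and put $J_2=J\cap(1\times G_2)$. The decomposition group of $\eta$ normalizes $J$. It maps onto $G_2(D)$, since $D_2$ is a disc. So $J_2$ is normal in $G_2(D)$.

The Galois cover $D_1\times_D(D_2/J_2)\to D_1$ has trivial inertia above the Gauss point, so it has good reduction by (P). Each of its components therefore has a single point above the Gauss point. At these points the $J_2$-cover $D_1\times_DD_2$ has inertia group $J_2$. Hence $\eta$ is unique.

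It follows that $J$ is normal in the stabilizer of $Y_D$, and that $Y_D/J$ has good reduction by (P). In particular $Y_D/J$ splits over each residue disc $\Delta$, so the stabilizer of a component of $Y_D|_\Delta$ is contained in $J$. Conversely, such a component contains a branch at $\eta$. The group $J$ fixes all these branches, since it acts trivially on the residue curve $C_\eta$.
\end{proof}

Thus $\bar\HH_D$ is the sheaf attached to the representation $(V\otimes W)^J$, and its stalk at $\Delta$ is $\HHH^0(\Delta,\HH)$. Up to a radicial map, $C_\eta$ is the completion of a connected \'etale $p$-group cover of $\bar D$. Such a cover has a single point above $\infty$, because a proper subgroup of a $p$-group lies in a proper normal subgroup and $\mathbb P^1$ is simply connected.

\begin{proof}[Proof of Proposition \ref{p1}]
If $D$ is critical then $C_\eta$ has positive genus, by (A). An algebraic curve has only finitely many points of positive genus, so there are finitely many critical discs. If $|\tau|\leq1$ or $|t\tau^{-\ve}|\leq1$ on $D$, then one factor of $\HH$ is constant on $D$, and $D$ is not critical by Lemma \ref{l1}.

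Let $Y_B$ be a component of $Y|_B$. Its stabilizer is a $p$-group, as in Lemma \ref{l1}. By simultaneous semistable reduction \cite{ABBR}, $Y_B$ has a skeleton which is the preimage of a finite tree in $B$ with one half-open edge running to the boundary. Orient the edges in the direction of increasing radius. Since each $C_\eta$ has one point above $\infty$, exactly one edge ascends from each vertex. So the skeleton is a tree with a single end.

Glue a disc along this end. We obtain a smooth proper curve whose stable reduction has no loops, and in which $Y_B$ is the complement of a closed disc. Therefore
$$
\HHH^1_c(Y_B,\mathbb Z/\ell^j)\cong\bigoplus_\eta\HHH^1(C_\eta,\mathbb Z/\ell^j),
$$
where $\eta$ runs over the points of type 2. This isomorphism is given by restricting classes to the completed residue fields of the points $\eta$. So it is independent of the gluing, and compatible with $G$ and $I$.

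Sum over the components, pass to the limit, tensor with $V\otimes W$ and take $G$-invariants. A disc $D$ contributes the first cohomology of the middle extension of $\bar\HH_D$ to $\mathbb P^1$. This equals $\HHH^1_c(\bar D,\bar\HH_D)$, since the nonconstant constituents are totally wild at $\infty$. It vanishes if $D$ is not critical.
\end{proof}

The proof of finiteness remains valid with $t$ replaced by any element of $C^\times$. From now on $V$ and $W$ are totally wild. Put $\UU=\UU_n(\tau)\otimes\UU_m(t\tau^{-\ve})$.

\begin{lemma}\label{l3}
At a point of $\Sigma$ where $|\tau|>1$ or $|t\tau^{-\ve}|>1$, the wild inertia group of the completed residue field has no nonzero invariants in $\HH\otimes\UU$.
\end{lemma}

\begin{proof}
Let $P_1$ be the wild subgroup of $G_1$ if $|\tau|>1$, and the trivial group otherwise. Define $P_2$ likewise. The image of wild inertia lies in $P_1\times P_2$, and it suffices to show that it is the whole group.

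If not, the image is killed by a nontrivial homomorphism $P_1\times P_2\to\mathbb F_p$. After adjoining $\tau^{1/j}$ for a suitable $j$ prime to $p$, this homomorphism is the Artin--Schreier character of
$$
F=f_1(\tau^{1/j})+f_2(t^{1/j}\tau^{-\ve/j}).
$$
Here $f_1,f_2$ are polynomials over $k$ with exponents prime to $p$, not both zero, and $f_i=0$ if $P_i$ is trivial. Since $|t|>1$, a term of the first summand never has both the same exponent and the same size as a term of the second. So $|F|>1$, contradicting (W).
\end{proof}

Let $\ve=1$. Then Lemma \ref{l3} applies at every point of $\Sigma$. Wild inertia is a normal pro-$p$ subgroup, so at these points the Galois cohomology of a lattice in $\HH\otimes\UU$, taken modulo $\ell^j$, vanishes in all degrees. These groups are the stalks of the direct images from the \'etale site to the underlying topological space. By excision and the comparison theorem \cite[4.2, 5.2, 7.1]{Be},
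\begin{equation}\label{e1}
\HHH^1_c(\mathbb G_{m,\bar K},\HH\otimes\UU)\cong\bigoplus_B\HHH^1_c(B,\HH\otimes\UU).
\end{equation}
The passage to the limit in $j$ is harmless: $\UU$ is constant on each $B$, and only the finitely many $B$ below a point of positive genus of $Y$ contribute.

For either sign, a disc $B$ containing a critical disc has a unique centre of the form $\alpha t^\lambda$ with $\alpha\in k^\times$ and $\lambda\in\mathbb Q$. This centre is fixed by the stabilizer $I_B$ of $B$. By Proposition \ref{p1}, $\lambda>0$ and $1-\ve\lambda>0$. Evaluating at the centre therefore identifies $\HHH^0(B,\UU)$ with the restriction of $\UU_n\otimes\UU_m$ to $I_B$. By Proposition \ref{p1} and the projection formula,
\begin{equation}\label{e2}
\bigoplus_B\HHH^1_c(B,\HH\otimes\UU)\cong\left(\bigoplus_{D\text{ critical}}\HHH^1_c(\bar D,\bar\HH_D)\right)\otimes\UU_n\otimes\UU_m.
\end{equation}
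Together with (\ref{e1}) and (LC1), this proves Theorem \ref{t2}(2) for $\ve=1$.

The next result completes the proof of Theorem \ref{t2}(1). It rests on the fact that $V$ and $W$ are defined over $k$, so that every continuous automorphism of $\bar K/k$ preserves them.

\begin{proposition}\label{p2}
Let $D$ be critical, and let $D'\to D$ be an additive cover dominating $D_1^+$ and $D_2^+$. Then the pull-back of $\bar\HH_D$ to $\bar D'$ is a direct sum of quadratic sheaves.
\end{proposition}

\begin{proof}
Taking the largest subsheaf with good reduction commutes with pull-back to $D'$. On $D'$ the monodromy groups of the two factors are the inertia groups $G_1^+$ and $G_2^+$. So irreducible constituents $V_0$ of $V(\tau)^\vee|_{D'}$ and $W_0$ of $W(t\tau^{-\ve})|_{D'}$ remain irreducible under inertia. The part of $\mathcal Hom(V_0,W_0)$ with good reduction is thus either zero or a sheaf $\QQ$ of rank one, and in the second case $W_0\cong V_0\otimes\QQ$. We must show that the reduction of such a $\QQ$, which we also write $\QQ$, is quadratic.

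Let $\mathfrak A$ be the group of $k$-automorphisms of $\bar K$ that raise the absolute value to a positive power. They extend to $C$. For every $\pi\in\bar K$ with $0<|\pi|<1$, the field $\bar K$ is an algebraic closure of $k((\pi))$. So $\mathfrak A$ is transitive on these elements.

Let $D^*\subset\Gm$ be a closed disc with a centre $\tau_0\in\bar K$ such that $|\tau_0|>1$. Its stabilizer $\mathfrak A(D^*)$ is transitive on $D^*(\bar K)$. An element $\gamma$ of it satisfies $\gamma\tau_0/\tau_0\equiv1$, and is therefore an isometry. If $\varpi\in\bar K^\times$ and $|\varpi|^i=|\tau_0|^j$ with $i>0$, then $(\gamma\varpi/\varpi)^i\equiv1$. So for each $\varpi$, the condition $\gamma\varpi/\varpi\equiv1$ defines a subgroup of finite index. In particular, a subgroup of finite index of $\mathfrak A(D^*)$ acts on $\bar D^*$ by translations.

Now take for $D^*$ the image of $D$ under $\tau\mapsto t\tau^{-\ve}$. For $\lambda\in\bar K$ with $\lambda\equiv1$, put $\mathcal E^\lambda=W(\tau)^\vee\otimes W(\lambda\tau)$. Each $\mathcal E^\lambda$ has finitely many critical discs, and $\mathfrak A$ is transitive on the $\lambda\neq1$. So the $\lambda$ for which $D^*$ is critical form finitely many orbits under $\mathfrak A(D^*)$. Consequently:
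\begin{quote}
$(*)$ As $\lambda$ varies, the nonlinear constituents of the pull-backs of the sheaves $\bar{\mathcal E}^\lambda_{D^*}$ to $\bar D'$ lie in finitely many classes up to translation.
\end{quote}

Consider the $\gamma\in\mathfrak A(D)$ that act on $\bar D$ by translations and satisfy $\gamma t/t\equiv1$. They lift to $D'$, and the lifts act on $\bar D'$ by translations. The lifts permute the isomorphism classes of the constituents of $V(\tau)^\vee|_{D'}$. Those that fix the class of $V_0$ form a subgroup of finite index, so they induce infinitely many translations. For such a lift, $\gamma W_0\cong V_0\otimes\gamma\QQ$ is a constituent of $W(\gamma(t)\tau^{-\ve})|_{D'}$. Hence $\gamma\QQ\otimes\QQ^{-1}$ is a constituent of the pull-back of $\mathcal E^{\gamma t/t}$. By $(*)$, there is an infinite set of $\delta\in k$ for which
$$
\QQ_\delta:=\QQ(w+\delta)\otimes\QQ(w)^{-1}
$$
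is either linear or in one of finitely many translation classes.

Compute the reduced form $(A_0,\dots,A_l)$ of $\QQ_\delta$ over $k[\delta^{1/p^\infty}]$. If $\QQ$ is not quadratic, its term of largest weight has weight at least $2$. The coefficient $\kappa(\delta)$ of this term is nonconstant, because $\kappa(0)=0$. Whenever $\kappa(\delta)\neq0$, the sheaf $\QQ_\delta$ is nonlinear, and $\kappa(\delta)$ can be read off from its refined Swan conductor at $\infty$. Up to sign, this conductor is the leading term of $\sum_iA_i^{p^{l-i}-1}dA_i$ (see \cite[\S2]{AS}), and translations do not change it. So $\kappa$ takes finitely many values on an infinite set, a contradiction.
\end{proof}

\section{The local convolution $LC_{(0,\infty)}^\infty$}

Let $\ve=-1$. The only new difficulty is that Lemma \ref{l3} does not apply near $\tau=0$. We remove it with an auxiliary twist. Write $V_1=V\otimes\UU_n$ and $W_1=W\otimes\UU_m$, and let $\mathcal C$ be the right side of (\ref{e2}). Put
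$$
\HH'=\LL_\psi(1/\tau)\otimes V_1(\tau)\otimes W_1(t\tau).
$$
Let $V'$ be the monodromy at $\infty$ of $\LL_\psi\otimes\iota^*V_1$. It is $\LL_\psi$ tensored with a tame representation, so it has slope $1$.

On $|\tau|>1$ the sheaf $\LL_\psi(1/\tau)$ is canonically trivial. On $|\tau|=1$ it is unramified at the point of $\Sigma$ and constant on each $B$, and there are no critical discs. On $|\tau|<1$, in the coordinate $1/\tau$, the sheaf $\HH'$ is the one used in Section 2 to compute $LC_1(V',W_1)$.

So wild inertia has no invariants in $\HH'$ at any point of $\Sigma$. The argument for (\ref{e1}) gives
$$
\HHH^1_c(\mathbb G_{m,\bar K},\HH')\cong LC_1(V',W_1)\oplus\mathcal C.
$$
By (LC1), the wild part of the left side is $LC_1(V',W_1)\oplus LC_{-1}(V_1,W_1)$. By the Krull--Schmidt theorem, the wild part of $\mathcal C$ is $LC_{-1}(V_1,W_1)$.

Let $(\mu,\mu')$ run over the pairs of slopes of $V_1$ and $W_1$, with multiplicities. The Grothendieck--Ogg--Shafarevich formula and (LC2) give
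$$
\dim\mathcal C\leq\sum\bigl(1+\max(\mu,\mu')\bigr)-\sum(1+\mu')=\sum\max(\mu-\mu',0).
$$
The last sum is $\dim LC_{-1}(V_1,W_1)$. Hence $\mathcal C$ has no tame part, and Theorem \ref{t2} is proved.

\section{The explicit formulas}

We begin with the cohomology of a quadratic sheaf $\QQ$ of $p$-power order. Define $E$ by
$$
\QQ(w+\delta)\otimes\QQ(w)^{-1}\cong\LL_\psi(E(\delta)w).
$$
Call $\delta\in k$ a \emph{stationary point} of $\QQ$ if the linear coefficient of $\QQ(w+\delta)$ vanishes. This notion does not depend on the affine coordinate. The coefficient in question is $\beta_0+E(\delta)$, where $\beta_0$ is the linear coefficient of $\QQ$.

\begin{lemma}\label{l4}
Let $\QQ$ be quadratic and not linear.
\begin{enumerate}
\item The reduced form of $\QQ$ involves only the weights $1$ and $1+p^j$, $j\geq0$. If $q+1$ is its Swan conductor, then $E^q$ is a separable polynomial of degree $q^2$. So $\QQ$ has $q^2$ stationary points, and $\dim\HHH^1_c(\AAA^1,\QQ)=q$.
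\item Let $\gamma$ be an automorphism of the pair $(\AAA^1,\QQ)$, acting on $\AAA^1$ by $w\mapsto\theta w+\delta_0$. Put $\Theta=1/q$ if $\theta=1$ and $\Theta=-1$ otherwise. Then
$$
\Tr(\gamma\mid\HHH^1_c(\AAA^1,\QQ))=\Theta\sum_{\delta\text{ stationary},\ \gamma\delta=\delta}\Tr(\gamma\mid\QQ|_\delta).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $\QQ=\LL_\psi(A)$ with $A=\sum_{p\nmid i}\kappa_iw^i$. For $p\nmid j$, the coefficient of $w^j$ in the reduced form of $A(w+\delta)-A(w)$ is
$$
\sum_{i,l:\ jp^l<i}\binom{i}{jp^l}\kappa_i^{1/p^l}\delta^{i/p^l-j}.
$$
The exponents of $\delta$ are distinct, so for $j>1$ every term must vanish. Taking $jp^l=i-1$ shows that $\kappa_i=0$ unless $i=1$ or $i-1$ is a power of $p$. Taking $j=1$ then gives
$$
E(\delta)=\sum_l\left(\kappa_{1+p^l}\delta^{p^l}+(\kappa_{1+p^l}\delta)^{1/p^l}\right).
$$
In particular, a translation invariant sheaf of order $p$ is linear.

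In general $\QQ^p$ is translation invariant. So if $\QQ$ has order $p^2$, its reduced form is $(\kappa w,A)$ with $\kappa\neq0$. This adds $\kappa^p((w+\delta)^p-w^p-\delta^p)/p$ to the difference above. The new terms involve $\delta^{p-j}w^j$, and cannot cancel against the old ones. Hence $p=2$, the polynomial $A$ is as before, and $E$ acquires the term $\kappa^2\delta$. Thus no sheaf of order $p^2$ is translation invariant, and no quadratic sheaf has order greater than $p^2$. The assertions follow from the formulas for $E$ and the Grothendieck--Ogg--Shafarevich formula.

(2) If $\gamma$ is the identity on $\AAA^1$, it acts by a scalar, and the formula reads $q=q^2/q$. Otherwise, rescale the action on $\QQ$ so that $\gamma$ has the same finite order on the pair as on $\AAA^1$. On the open set where $\gamma$ acts freely, $\QQ$ descends to the quotient. The eigenspaces of $\gamma$ on the compactly supported cohomology of this set are the cohomology groups of twists of the descended sheaf.

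If $\theta\neq1$ the twists are by Kummer sheaves. If $\theta=1$ they are by linear sheaves, and the descended sheaf has Swan conductor at least $2$ by (A). In both cases all twists have the same Euler characteristic, so the free locus contributes zero to the alternating trace.

This settles the case $\theta=1$. If $\theta\neq1$, the trace on $\HHH^1_c$ is minus the trace at the unique fixed point. That point is stationary, since the linear coefficient there is unchanged on multiplication by $\theta$.
\end{proof}

Next we locate stationary points. Let $D=\{|x/x_0-1|\leq r\}$ with $r=|\varpi|<1$. Let $\NN$ be the sheaf defined by a Witt vector $\mathbf F$ of analytic functions on $D$. For $x\in D(C)$, truncate $\mathbf F(x(1+h))-\mathbf F(x)$ after degree $N$. Let $\mathbf A_x$ be the reduced form of the truncation and $\beta(x)$ its linear coefficient. Computing over the perfection of $\mathcal O(D)$ shows that some power $\beta^{p^j}$ is analytic on $D$.

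Say that $N$ is \emph{sufficient at $x$} if the Witt difference between the vector and its truncation has components of norm $<1$ on $|h|\leq r$. Every large $N$ is sufficient at all $x$, because the tails of the Taylor series tend to zero uniformly in the centre.

\begin{lemma}\label{l5}
\begin{enumerate}
\item Let $N$ be sufficient at $x$. Then $\NN$ has good reduction if and only if $\mathbf A_x(\varpi w)$ has integral coefficients. In that case the reduction $\bar\NN$ is defined by the reduction of this vector.
\item Let $N$ be sufficient everywhere, and let $\NN$ have good reduction, quadratic of Swan conductor $q+1\geq2$. A residue disc contains a zero of $\beta$ if and only if it is a stationary point of $\bar\NN$. If $\beta^{p^j}$ is analytic, it has $p^jq$ zeros in $D$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
A Witt vector with components of norm $<1$ lies in the image of $\mathrm{Frob}-1$, so $\mathbf A_x$ defines $\NN$. If it is integral, the reduction is as stated. Otherwise let $A_i$ be its first nonintegral component. The vector $(A_0,\dots,A_i)$ defines a power of $\NN$. This power is the product of $\LL_\psi(A_i)$ and a sheaf with good reduction, so it is ramified by (W). This proves (1).

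By (1), the reduction of $\varpi\beta(x)$ is $\beta_0+E(\delta)$ for every $x$ in the residue disc $\delta$. So $(\varpi\beta)^{p^j}$ is an integral analytic function whose reduction is $(\beta_0+E)^{p^j}$, a polynomial of degree $p^jq$. Weierstrass preparation gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2}(2) we may take $n=m=1$. Let $X$ be the curve $x^{\ve a}y^b=t$. Over $k((s^{-1}))$ it is identified with $\Gm$ by $x=s^{e'}z^{\ve b}$, $y=s^{d'}z^{-a}$. The sheaf $\HH$ is the direct image under $\tau=x^a$ of
$$
\LL_\psi(\Phi(z))\otimes\LL_{\chi^{e'}\xi^{d'}}(s)\otimes\LL_{\chi^{\ve b}\xi^{-a}}(z).
$$
The map $\tau$ is a Kummer cover, so it splits over every disc. By Theorem \ref{t2} and (A), $LC_\ve(\FF,\GGG)$ is a sum over the closed discs of $X$ on which $\LL_\psi(\Phi)$ has good nonlinear reduction, and these reductions are quadratic. Distinct such discs are disjoint, since the sheaf is constant on their residue discs.

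Put $S=|s|^{de/c}$, $N=p^\nu+1$ and $B_i=\{|z-\alpha_i|<1\}$. Note that $p\nmid N$ and $N<p^{\nu+1}$. Truncating at $N$, we therefore have $\beta^{p^\nu}=M$. The Laurent polynomial $s^{-de/c}\Phi$ is integral, with reduction $\tilde\Phi=f_dz^{\ve bd}+g_ez^{-ae}$. The derivative $\tilde\Phi'$ vanishes to order exactly $p^\nu$ at $\alpha_i$. So on $B_i$ we have $|\Phi_j|\leq S$ for all $j$, and $|\Phi_N|=S$. Moreover $s^{-p^\nu de/c}M$ reduces to $(z\tilde\Phi')^{p^\nu}$, so $M$ has $p^{2\nu}$ roots in $B_i$.

Let $z$ be one of these roots, and let $r$ be the largest radius on which $\mathbf A_z$ is integral. Then $r\leq S^{-1/N}$, and hence $Sr^{N+1}<1$. So $N$ is sufficient everywhere on the closed disc $D$ with centre $z$ and radius $r$. By Lemma \ref{l5}(1), $\LL_\psi(\Phi)$ has good reduction on $D$. The reduction is nonconstant and has no linear term, so it is nonlinear, and therefore quadratic by the first paragraph. Let $q_D+1$ be its Swan conductor. For $z=z_i$, the coefficient of $h^{1+p^j}$ in $\mathbf A_z$ is $\kappa_{ij}$. So Lemma \ref{l4}(1) gives $r=r_i$ and $q_D=q_i$.

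By Lemma \ref{l5}(2), $D$ contains $p^\nu q_D$ roots of $M$. Thus $\sum q_D=p^\nu$, the sum being over the discs found in $B_i$. Since $R_0p^\nu=R=\dim LC_\ve(\FF,\GGG)$, no other disc contributes.

Let $\Omega_i'$ be the sum of the cohomology groups $\HHH^1_c$ of the reductions of $\LL_\psi(\Phi)$ over the discs in $B_i$. It is a representation of $I'$ of dimension $p^\nu$ and finite image. The Kummer sheaf in $z$ is trivial on $B_i$, so $B_i$ contributes $\Omega_i'\otimes\LL_{\chi^{e'}\xi^{d'}}$.

An element $\gamma\in I$ with $\gamma s=\zeta_1s$ multiplies each $\alpha_i$ by the root of unity $\zeta_2$ with $\zeta_2^{\ve b}=\zeta_1^{e'}$ and $\zeta_2^{-a}=\zeta_1^{d'}$. Since $\gcd(a,b)=\gcd(d',e')=1$, the roots $\zeta_1,\zeta_2$ generate the same group. So $I/I'$, of order $R_0/c$, permutes the $B_i$ freely, with representatives $B_0,\dots,B_{c-1}$. This gives the formula of the theorem with $\Omega_i'$ in place of $\Omega_i$.

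By (LC2), the only slope of the convolution is $de/R$. A $P$-stable subspace is stable under an open subgroup of index prime to $p$, and its Swan conductor for that subgroup is an integer. So its dimension is divisible by $p^\nu$, and $\Omega_i'$ is irreducible on $P$.

It follows that $P$ permutes the discs $D\subset B_i$ transitively, and that the stabilizer of $D$ acts irreducibly on the corresponding summand. This stabilizer acts on $\bar D$ through a group $T$ of translations. By Lemma \ref{l4}(2), the inner product of its character with itself is $q_i^2/|T|$. Hence $|T|=q_i^2$, and $T$ is transitive on the stationary points.

So $I'$ is transitive on the $(p^\nu/q_i)q_i^2$ stationary residue discs in $B_i$. One of them is $|z-z_i|<r_i$, with stabilizer $I_i$. Summing Lemma \ref{l4}(2) over the discs now gives $\Omega_i'=\Ind_{I_i}^{I'}(\Lambda_i\cdot\Theta_{r_i,q_i})$.
\end{proof}

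For Theorem \ref{t3} we need to enlarge $L_1$.

\begin{lemma}\label{l6}
If $L_1$ is large enough, then $D_1^+$ dominates $D_2^+$ for every critical disc $D$.
\end{lemma}

\begin{proof}
The critical discs do not depend on $L_1$, and $D_1^+$ is the largest subcover of $D_1$ with good reduction. By (A), it suffices to trivialize one given linear sheaf on one $\bar D$.

Write $D=\{|\tau/\tau_0-1|\leq|\tau_0|^{-\mu}\}$ with $\mu>0$ rational. Choose a power $Q$ of $p$ so large that $\mu_1=Q\mu-1$ is a $p$-adic unit and $\mu_1(Q-1)>1$. Let $x_0^Q+x_0^{Q-1}=\tau_0$. The map $\tau=x^Q+x^{Q-1}$ sends the disc $|x/x_0-1|\leq|x_0|^{-\mu_1}$ isomorphically onto $D$, since its linear Taylor term dominates there. On this disc the covers $U^p-U=\kappa x^{\mu_1}$, for $\kappa\in k$, have good reduction, and their reductions give all linear sheaves. So it is enough that $L_1$ contain solutions of $x^Q+x^{Q-1}=t$ and $U^p-U=\kappa x^{\mu_1}$ for the appropriate $\kappa$.
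\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
At first let $L_1$ be arbitrary. For a critical disc $D$, let $\bar\HH_D'$ be the largest summand of $\bar\HH_D$ whose pull-back to $\bar D_1^+$ is a sum of nonlinear sheaves of rank one. These sheaves are quadratic, by Proposition \ref{p2} and (A). By Theorem \ref{t2},
$$
\mathcal C'=\bigoplus_D\HHH^1_c(\bar D,\bar\HH_D')
$$
is a subrepresentation of $LC_\ve(V,W)$. It is the whole representation for large $L_1$, by Lemma \ref{l6} and Proposition \ref{p2}.

Suppose that $\gamma\in I$ stabilizes $D$. Its trace on $\HHH^1_c(\bar D,\bar\HH_D')$ is the average of the traces of its lifts on $\HHH^1_c(\bar D_1^+,\bar\HH_D')$. Apply Lemma \ref{l4}(2) to each isotypic component preserved by a lift. If $\gamma$ fixes $\Delta\in\bar D$, then each point of $\bar D_1^+$ above $\Delta$ is fixed by exactly one lift, and all these points contribute equally. Choosing one such point $\Delta^+$ for each $\Delta$, we obtain
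\begin{equation}\label{e3}
\Tr(\gamma\mid\mathcal C')=\sum_{(\Delta,\QQ)\text{ fixed by }\gamma}\Theta\cdot\Tr\bigl(\gamma\mid\HHH^0(\Delta,\HH)_\QQ\bigr).
\end{equation}
Here $\QQ$ runs over the constituents on $\bar D_1^+$ that are stationary at $\Delta^+$, and the subscript denotes the isotypic part of the stalk.

The map $\bar D_1\to\bar D_1^+$ is a power of Frobenius in suitable coordinates. So it preserves sheaves, stationary points, Swan conductors and the condition $\theta=1$, and we may work on $\bar D_1$. Write $D_1=\{|x/x_0-1|\leq|\varpi|\}$. Elements of $G_1$ have logarithmic derivative $\equiv1$. Hence a lift of $\gamma$ has $\theta\equiv\gamma\varpi/\varpi$, and $\Theta=\Theta_{|\varpi|,q}(\gamma)$.

Choose a component $Z$ of $Y$ above the residue disc of $D_1$ corresponding to $\Delta^+$, with stabilizer $J\subset G$. Let $H\subset G_2$ be the stabilizer of the component of $Y|_{D_1}$ that contains $Z$. The fundamental group of $D_1$ acts on $V\otimes W$ through $H$. So $\QQ$ is a character $\omega$ of $H$, and
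$$
\HHH^0(\Delta,\HH)_\QQ=(V\otimes W_\omega)^J.
$$
The group $J$ fixes $\omega$, since it acts trivially on $\bar D_1$. Sections of $\HH$ are $G$-equivariant locally constant functions on $Y$. So if $(\sigma,\gamma)\in G\times I$ stabilizes $(Z,\omega)$, then $\gamma$ acts on this space as $\sigma$ does.

Thus (\ref{e3}) is the sum of induced functions in the theorem, taken over the classes of \emph{all} pairs $(Z,\omega)$ for which $\omega$ has good nonlinear reduction on $D_1$ with zero linear coefficient at the image of $Z$. Pairs of this kind that do not occur in (\ref{e3}) have $(V\otimes W_\omega)^J=0$.

It remains to compare these pairs with stationary quadruples. For a subgroup $H'\subset G_2$, the series $y_{H'}(y(h))$ converges on $D_1$ exactly when it defines a section of $Y/H'$ over $D_1$. So (b) says that $H$ is the monodromy group above. By (a), (c) and Lemma \ref{l5}(1), every stationary quadruple gives a pair of the kind just described. Conversely, for large $N$, Lemma \ref{l5}(2) shows that each of the finitely many pairs in (\ref{e3}) comes from a stationary quadruple. This proves the formula.

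For arbitrary $L_1$ and $N$, the right side of the theorem consists of some of the terms of the formula for $\mathcal C'$. Each nonzero term is positive at $1$. If their values at $1$ add up to $\dim LC_\ve(V,W)$, then no term is missing and $\mathcal C'=LC_\ve(V,W)$.
\end{proof}

\section{Local Fourier transform}

For totally wild $V$ one has $\mathrm{FT}_{(0,\infty)}(\iota^*V)\cong LC_1(V,\LL_\psi)$ and $\mathrm{FT}_{(\infty,\infty)}(V)\cong LC_{-1}(V,\LL_\psi)$; see \cite[\S4]{R18}. So Theorems \ref{t2} and \ref{t3} compute these transforms without the Legendre condition of \cite{AS}. Taking $b=e=1$ in Theorem \ref{t1} gives the two corollaries of \cite{R18} with no condition on $p$ or on $d\pm a$.

\begin{corollary}
Let $\FF=[a]_*(\LL_\psi(f)\otimes\KK_{\chi,n})$, with $a$ and $d=\deg f$ prime to $p$. Let $\Omega^\ve$ be the representation $\Omega_0$ attached to $\Phi(z)=f(sz^\ve)+s^dz^{-a}$. Then
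$$
\mathrm{FT}_{(0,\infty)}(\iota^*\FF)\cong[d+a]_*(\Omega^{1}\otimes\KK_{\chi,n}),
$$
and, if $d>a$,
$$
\mathrm{FT}_{(\infty,\infty)}(\FF)\cong[d-a]_*(\Omega^{-1}\otimes\KK_{\chi,n}).
$$
\end{corollary}

We end with two examples in which $a=\ve=1$. First let $p=2$ and $f(x)=x$, which gives the Kloosterman sheaf of rank two. The equation $M=0$ is $z^4+s^{-1}z+1=0$. We find $r_0=|s|^{-1/3}$ and $q_0=2$, so $I_0$ has index $4$ and is the stabilizer of $z_0$. If $\vartheta$ is a character of $I'$ of order three, then
$$
\Omega_0=\Ind_{I_0}^{I'}\left(\LL_\psi\bigl(s(z_0+z_0^{-1})\bigr)\cdot\frac{\vartheta+\vartheta^2-1}{2}\right).
$$

The second example shows that $q_0$ depends on the lower order terms of $f$. Let $p=5$ and $f(x)=x^4+\lambda x^3$. Then $\Phi_1+\Phi_2=\lambda s^3z^3$, and at a root $z_0\equiv\alpha_0$ of $M$ we have $|\Phi_1|\leq|s|^{4/5}$ and $|\Phi_6|=|s|^4$. If $\lambda=0$, then $r_0=|s|^{-2/3}$ and $q_0=5$. If $\lambda\neq0$, then $r_0=|s|^{-3/2}$ and $q_0=1$, and $\Omega_0$ is induced from a character of a wild extension of degree five.

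\end{document}
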